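# Global Stability and Selection of the Critical Front in Damped Hyperbolic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation
$$\epsilon u_{tt}+u_t=u_{yy}+F(u),\qquad y\in\mathbf R,\quad t\ge 0,$$
for arbitrary $\epsilon>0$, where $F$ is a coercive monostable non-linearity with $F'\le F'(0)=1$, such as $u-u^3$. We first show that perturbations of the slowest front have a self-similar expansion of order $t^{-3/2}$, whatever their size and sign. We then attach a real number $\alpha$ to every initial datum which is steeper than the front. If $\alpha>0$, the solution converges to a front located at
$$\frac1{\sqrt{1+4\epsilon}}\Big(2t-\frac32\log t\Big)+y_\infty-3\sqrt{\frac\pi t}+O(t^{-\gamma}),$$
where any $\gamma<3/4$ is allowed for rapidly decaying data. Finally, we show that $\alpha\neq0$ on an open and dense set of data, and we give explicit conditions for $\alpha>0$. The proofs rest on a weighted relative energy and use no comparison principle.

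AMS classification codes: 35B40, 35B35, 35C07, 35C20, 35L71

## 1. Introduction

When the individuals of a population move at finite speed and change direction at random times, their density obeys a telegraph equation rather than a heat equation [16]. Adding a growth term leads to damped wave equations, in which the invasion of an unstable state is described by travelling fronts [14]. These fronts form a continuum, and one would like to know which of them emerges from given data, and where it is located. For reaction-diffusion equations the answer is usually obtained from the Maximum Principle. That tool is lost when the inertia is large, and the purpose of this paper is to do without it.

Our model is
$$\epsilon u_{tt}+u_t=u_{yy}+F(u),\qquad (u,u_t)|_{t=0}=(u_0,u_1),\tag{1.1}$$
where $\epsilon>0$ is arbitrary, $F\in C^1(\mathbf R)$, and $F'$ is locally Lipschitz. We assume throughout that
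$$F(0)=F(1)=0,\quad F'(0)=1,\quad F'(1)<0,\quad (1-u)F(u)>0\ \text{ for } u>0,\ u\ne1,\tag{H1}$$
$$F'(u)\le1\ \text{ for all }u\in\mathbf R,\qquad \limsup_{|u|\to\infty}F(u)/u<0.\tag{H2}$$
The value $F'(0)=1$ is a normalization. Examples are $F(u)=u-|u|^{n-1}u$ with $n\ge2$. If the hypotheses hold only for $u\geq0$, as for $u-u^2$, they hold for the odd extension of $F$, so our results apply to all non-negative solutions. Some condition for $u<0$ is unavoidable, because negative solutions can blow up when $F(u)=u-u^2$.

Let $\lambda=\sqrt{1+4\epsilon}$. The slowest monotone front of (1.1), called critical, is $u=h(\lambda y-2t)$, where
$$h''+2h'+F(h)=0,\qquad h'<0,\qquad h(-\infty)=1,\quad h(+\infty)=0,$$
see [1,17]. We set $g(u)=u-F(u)$, $H=e^xh$ and $p=-e^xh'=H-H'$, so that
$$H''=e^xg(h),\qquad p''=g'(h)p,\qquad p>0.\tag{1.2}$$
By the classical asymptotics of $h$, exactly one translate satisfies, for some $a>0$,
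$$H=ax+O(x^2e^{-x}),\quad p=a(x-1)+O(x^2e^{-x}),\quad p'=a+O(x^2e^{-x})\qquad(x\to+\infty).\tag{1.3}$$
We fix this translate. As $x\to-\infty$, both $p$ and $p'$ are equivalent to positive multiples of $e^{\lambda_-x}$, where $\lambda_-=\sqrt{1-F'(1)}>1$.

For $\epsilon=0$, Bramson [6] proved that steep non-negative data converge to the critical front with a delay $\frac32\log t$; see [15,19] for proofs by comparison. Ebert and van Saarloos [7] derived formally a further correction of order $t^{-1/2}$, for a class of equations that includes (1.1). For $\epsilon=0$ this correction was proved in [20], and refined in [13]. For parabolic problems without a comparison principle, Avery and Scheel [4] and Avery [2] obtained the logarithmic delay for certain open sets of steep data. Those results are perturbative, and global attractivity is listed as an open question in [3, Section 5.3].

For $\epsilon>0$, the closest work is that of Gallay and Raugel [10,11,12]. They proved local stability of the fronts for every $\epsilon$. For small perturbations of the critical front they obtained a self-similar expansion of order $t^{-3/2}$ [11, Theorem 4.1], extending [8]. Their global result [11, Theorem 3.3] gives the rate $o(t^{-1/4})$. It requires positivity conditions, and it allows large perturbations only if $\epsilon$ is small. Global convergence for all $\epsilon$ is known in the bistable case [9], and local stability for a related monostable model is proved in [5]. To our knowledge, convergence from steep data with the logarithmic delay has not been proved for (1.1) for any $\epsilon>0$.

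We work in the variables
$$x=\lambda y-2t,\qquad \tau=t/\lambda^2,\qquad u(y,t)=v(x,\tau)=e^{-x}z(x,\tau).$$
With $\eta=\epsilon/\lambda^4$ and $\nu=2\epsilon/\lambda^2$, Eq. (1.1) becomes
$$\mathcal Dz+e^xg(e^{-x}z)=0,\qquad \mathcal D=\eta\partial_\tau^2+\partial_\tau-2\nu\partial_x\partial_\tau-\partial_x^2.\tag{1.4}$$
Initial data are taken in the subspaces $X$ and $X_m$ of $H^1_{\rm loc}\times L^2_{\rm loc}$ defined by the norms
$$\|(u_0,u_1)\|_X^2=\sup_{y_0}\int_{y_0}^{y_0+1}(u_0^2+u_0'^2+u_1^2)\,dy,$$
$$\|(u_0,u_1)\|_{X_m}^2=\|(u_0,u_1)\|_X^2+\int_0^\infty(1+y)^{2m}e^{2\lambda y}(u_0^2+u_0'^2+u_1^2)\,dy.$$
No decay is required at $-\infty$.

Section 2 contains the basic estimate, which compares an arbitrary solution of (1.4) with a slowly varying approximate one. In Section 3 we use it to remove the smallness assumption from the expansion of Gallay and Raugel. Section 4 contains our main result, Theorem 4.1. It describes the solutions with data in $X_m$ in terms of one number $\alpha$, and proves the prediction of [7] when $\alpha>0$. In Section 5 we study the sign of $\alpha$. For $F(u)=u-u^3$ and every $\epsilon>0$, it follows that generic steep data converge to $h$ or to $-h$. For $F(u)=u-u^2$ and $\epsilon<3/4$, we obtain uniform convergence on $\mathbf R$ from step-like data.

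Two features of (1.4) make these global results possible. Since $g$ is non-decreasing, the potential energy is convex, so the non-linearity has a good sign at any amplitude. Since $u$ is bounded, $z$ is negligible for $x<-10\log\tau$, and this acts as a Dirichlet condition. The second idea comes from the parabolic theory [7,15,19].

## 2. Energy Estimates for Large Solutions

We denote by $C,c$ positive constants which may depend on $\epsilon$ and $F$. By d'Alembert's formula, (1.1) is locally well-posed in $X$, and solutions are continuous in time with values in $H^1_{\rm loc}\times L^2_{\rm loc}$. The energy identities below are justified by the usual regularization.

### 2.1. Uniformly Local Bounds

Our first lemma uses a localized functional of the type employed in [9,21].

**Lemma 2.1.** *For data in $X$ the solution is global, and $\sup_t\|(u,u_t)\|_X$ is bounded in terms of $\|(u_0,u_1)\|_X$. Suppose in addition that $u(y,t)\ge d>0$ for $y\le\bar y(t)$ and $t\ge t_1$, where $\bar y$ is Lipschitz. Then*
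$$\lim_{\ell\to\infty}\ \limsup_{t\to\infty}\ \sup_{y\le\bar y(t)-\ell}|u(y,t)-1|=0.\tag{2.1}$$

**Proof.** Let $w=u-1$, $\mathcal V(u)=-\int_1^uF$ and $\varphi=e^{-\delta|y-y_0|}$. Fix $d\in(0,1)$ and let $\mathbf 1$ be the indicator of $\{u<d\}$. The hypotheses give $wF(u)\le-cw^2+C\mathbf 1$ and $\mathcal V\ge-C\mathbf 1$. The monotonicity of $g$ gives $\mathcal V\le\frac12w^2-wF(u)$. Hence $wF(u)\le-c(w^2+|\mathcal V|)+C\mathbf 1$. The functional
$$\mathcal F=\int\varphi\,\big(\tfrac12w^2+\epsilon ww_t+\epsilon^2w_t^2+\epsilon w_y^2+2\epsilon\mathcal V\big)\,dy$$
therefore satisfies, for small $\delta$,
$$\mathcal F'=\int\varphi\,\big(wF(u)-\epsilon w_t^2-w_y^2\big)-\int\varphi'w_y(w+2\epsilon w_t)\le-c\mathcal F+C\int\varphi\mathbf 1.$$
Moreover $\int\varphi(w^2+w_y^2+w_t^2)\le C(\mathcal F+C\int\varphi\mathbf 1)$. Since $\int\varphi\mathbf 1\le2/\delta$, the first claim follows. Under the additional assumption we obtain, for $y_0\le\bar y(t)-\ell$,
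$$w(y_0,t)^2\le Ce^{-c(t-t_1)}+Ce^{-\delta\ell}+C\int_0^\infty e^{-c\sigma}\min\big(1,e^{\delta(C\sigma-\ell)}\big)\,d\sigma .$$
This implies (2.1). $\square$

### 2.2. Reduction to a Half-Line

For $\tau\ge1$ we write
$$\omega(x)=\min(1,e^{-x/2}),\qquad L=10\log\tau,\qquad \|f\|_{(m)}=\big\|(1+|x|/\sqrt\tau)^mf\big\|_{L^2}.$$
Let $\kappa_0\in(3/4,9]$. A $C^2$ function $Z=e^xU$ is an *approximate solution of order $\kappa_0$* if, for $\tau\geq1$ and every $m$,
$$|U|+|U_x|+\tau|U_\tau|\le C\omega,\qquad \|\mathcal R\|_{(m)}\le C_m\tau^{-1-\kappa_0},\quad\text{where }\ \mathcal R=\mathcal DZ+e^xg(U).\tag{2.2}$$
The exact solutions $Z=0$ and $Z=H$ are of order $9$.

In the rest of this section, $z$ is a solution with data in $X$, and $Z$ is an approximate solution. We assume that $(z-Z,z_\tau-Z_\tau)$ is continuous in $\tau$ with values in $H^1\times L^2$ with weight $(1+|x|)^m$. For $Z=0$ or $H$, this holds as soon as the initial difference lies in $X_m$. Indeed, by Lemma 2.1 the difference of two solutions of (1.4) solves a linear hyperbolic equation with bounded potential. The same remark gives locally Lipschitz dependence on the data on finite time intervals.

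Fix a smooth non-decreasing $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Set
$$r=\chi(x+L)\,(z-Z),\qquad N=e^x\big(g(U+e^{-x}r)-g(U)\big).$$
Then
$$\mathcal Dr+N=S,\qquad \|S\|_{(m')}\le C_{m'}\tau^{-1-\kappa_0}\quad\text{for every }m'.\tag{2.3}$$
To see this, note that $S+\chi(x+L)\mathcal R$ is supported in $0\le x+L\le1$. There it is bounded by a constant times the sum of the moduli of $z-Z$ and its first derivatives. Its $L^2$ norm is thus $O(e^{-L})=O(\tau^{-10})$.

Since $r$ vanishes for $x\le-L$, we have
$$|r(x)|\le(x+L)_+^{1/2}\|r_x\|_{L^2}.\tag{2.4}$$
Since $U$ and $e^{-x}r$ are bounded and $|g'(u)|\le C|u|$ on bounded sets, we also have
$$|N|\le C(1+\|r\|_{L^\infty})\,\omega\,|r|.\tag{2.5}$$
The quantities to be estimated are
$$\mathcal Y_m=\|r\|_{(m)}+\sqrt\tau\,\big(\|r_x\|_{(m)}+\|r_\tau\|_{(m)}\big),\qquad \mu=\int(x+L)\,r\,dx.$$

### 2.3. The Differential Inequality

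We treat two cases together, labelled by an index $j$:
$$j=0:\ \ 0<\kappa<\min(\tfrac34,\tfrac m2);\qquad\qquad j=1:\ \ m>\tfrac32,\ \ 0<\kappa<\min(\tfrac74,\tfrac m2).\tag{2.6}$$
Gaussian weights are a standard tool for damped wave equations [22]. We need a truncated one. Given $A>0$, let
$$\psi(\xi)=\xi^2/8\quad(0\le\xi\le A),\qquad \psi(\xi)=A^2/8+m\log(\xi/A)\quad(\xi\ge A),$$
and let $V=\frac12\xi\psi'-\psi'^2$.

**Lemma 2.2.** *Assume (2.6). If $A$ is large enough, then $V\ge0$ and, for all $f\in H^1_0(\mathbf R_+)$,*
$$\int_0^\infty(f'^2+Vf^2)\,d\xi\ \ge\ \kappa\int_0^\infty f^2d\xi-j\Big(\int_0^\infty\xi e^{-\psi}f\,d\xi\Big)^2.$$

**Proof.** We have $V=\xi^2/16$ on $(0,A)$ and $V=m/2-m^2/\xi^2$ on $(A,\infty)$. Choose $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|\le C/A$, supported in $[0,A]$ and $[A/2,\infty)$ respectively. If $\mathcal Q(f)$ denotes the left-hand side, then
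$$\mathcal Q(f)\ge\mathcal Q(\chi_1f)+\mathcal Q(\chi_2f)-CA^{-2}\|f\|_{L^2}^2,$$
and $\mathcal Q(\chi_2f)\ge(m/2-o(1))\|\chi_2f\|^2_{L^2}$ as $A\to\infty$.

The Dirichlet operator $-\partial_\xi^2+\xi^2/16$ on $\mathbf R_+$ has eigenvalues $3/4,7/4,\dots$ Its ground state is $\xi e^{-\xi^2/8}$, with squared norm $2\sqrt\pi$. This settles the case $j=0$, and it shows that
$$\mathcal Q(\chi_1f)\ge\tfrac74\|\chi_1f\|_{L^2}^2-\frac1{2\sqrt\pi}\Big(\int\xi e^{-\psi}\chi_1f\Big)^2.$$
Removing $\chi_1$ changes the last integral by at most $\|f\|_{L^2}(\int_{A/2}^\infty\xi^2e^{-2\psi})^{1/2}$. This is $o(1)\|f\|_{L^2}$ when $m>3/2$, and the case $j=1$ follows. $\square$

**Proposition 2.3.** *Assume (2.6). There exist $T_0$ and a locally absolutely continuous function $J$ such that, for $\tau\ge T_0$,*
$$c\big(L^{-3}\mathcal Y_m^2+\|r\|_{L^\infty}^2\big)\le J\le C(1+\mathcal Y_m)\mathcal Y_m^2,\tag{2.7}$$
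$$J'+\frac{2\kappa}\tau J\le C\tau^{-1-2\kappa_0}+Cj\,\tau^{-5/2}\mu^2.\tag{2.8}$$
*The constants and $T_0$ depend on the solution only through a bound on $\|(u_0,u_1)\|_X$.*

**Proof.** Choose $\kappa'>\kappa$ still satisfying (2.6), and take $A$ from Lemma 2.2 for $\kappa'$. On $x\ge-L$, set
$$\xi=(x+L)/\sqrt\tau,\qquad \rho=e^{2\psi(\xi)},\qquad \|f\|^2=\int\rho f^2dx.$$
For functions supported there, this norm is equivalent to $\|\cdot\|_{(m)}$, uniformly in $\tau$. Since $\psi'$ and $\xi\psi'$ are bounded, $|\rho_x|\le C\tau^{-1/2}\rho$ and $|\rho_\tau|\le C\tau^{-1}\rho$.

The relative potential
$$P=e^{2x}\int_0^{e^{-x}r}\big(g(U+\sigma)-g(U)\big)\,d\sigma$$
satisfies
$$0\le P\le rN,\qquad |P_\tau-Nr_\tau|\le C|U_\tau|r^2\le C\tau^{-1}\omega r^2.\tag{2.9}$$
The first property holds because $g$ is non-decreasing, and the second because $g'$ is locally Lipschitz. By (2.4) and the bound $\rho\le C(1+x_+)^{2m}$,
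$$\int\rho\,\omega r^2\le CL^2\|r_x\|^2.\tag{2.10}$$
We use weighted versions of the functionals of [10,11], namely
$$E=\int\rho\,\big(\tfrac\eta2r_\tau^2+\tfrac12r_x^2+P\big),\qquad I=\int\rho\,\big(\tfrac12r^2+\eta rr_\tau\big).$$

*Estimate of $E$.* By (2.3),
$$E'=-\|r_\tau\|^2-\int\rho_x(\nu r_\tau^2+r_xr_\tau)+\int\rho_\tau\big(\tfrac\eta2r_\tau^2+\tfrac12r_x^2+P\big)+\int\rho\,(P_\tau-Nr_\tau+Sr_\tau).$$
With (2.9) and (2.10), this gives for large $\tau$
$$E'\le-\tfrac12\|r_\tau\|^2+CL^2\tau^{-1}E+C\|S\|^2.\tag{2.11}$$

*Estimate of $I$.* Similarly,
$$I'=-Q-\int\rho rN+\eta\|r_\tau\|^2+\int\big(\eta\rho_\tau r-2\nu(\rho r)_x\big)r_\tau+\int\rho rS,$$
where $Q=\int\big((\rho r)_xr_x-\frac12\rho_\tau r^2\big)$. In terms of $f=e^\psi r$,
$$Q=Q_0-10\tau^{-3/2}\int\psi'(\xi)f^2dx,\qquad Q_0=\int\big(f_x^2+\tau^{-1}V(\xi)f^2\big)dx.$$
Lemma 2.2 gives $Q_0\ge\kappa'\tau^{-1}\|r\|^2-j\tau^{-5/2}\mu^2$. Since $V\ge0$, we also have $Q_0\ge\frac12\|r_x\|^2-C\tau^{-1}\|r\|^2$. Take a convex combination of these bounds, with a small weight on the second. Using $P\le rN$ and Young's inequality, we find for large $\tau$
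$$I'\le-\frac{\kappa+c}\tau\|r\|^2-cE+C\|r_\tau\|^2+C\tau\|S\|^2+j\tau^{-5/2}\mu^2.\tag{2.12}$$

*Conclusion.* Let $\Lambda=\tau L^{-3}$ and $J=I+\Lambda E$. Since $\Lambda\to\infty$,
$$J=(1+o(1))\big(\tfrac12\|r\|^2+\Lambda E\big).$$
Together with (2.5), (2.9) and (2.10), this proves (2.7). Now add $\Lambda$ times (2.11) to (2.12). The term $-\frac\Lambda2\|r_\tau\|^2$ absorbs $C\|r_\tau\|^2$. The term $-cE$ absorbs all other multiples of $E$, because $\Lambda'$ and $L^2\Lambda/\tau$ tend to zero. This gives (2.8). $\square$

### 2.4. Decay and the First Moment

For $m>3/2$, define
$$M(\tau)=\int x\,(r+\eta r_\tau-2\nu r_x)\,dx.$$
Then $M'=\int x(S-N)\,dx$. Hence (2.3), (2.4) and (2.5) give
$$|M'|\le CL^{5/2}(1+\|r\|_{L^\infty})\|r_x\|_{L^2}+C\tau^{-1/4-\kappa_0}.\tag{2.13}$$
By the Cauchy–Schwarz inequality,
$$|M-\mu|+\Big|M-\int xr\,dx\Big|\le CL\tau^{1/4}\mathcal Y_m.\tag{2.14}$$

**Proposition 2.4.** *Let $m>3/2$. The limit*
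$$M_\infty=\lim_{\tau\to\infty}M(\tau)=\lim_{\tau\to\infty}\int x(z-Z)\,dx$$
*exists. For every $\kappa<3/4$ and large $\tau$,*
$$\mathcal Y_m\le C\tau^{-\kappa},\qquad |z-Z|\le C(1+x_+)^{1/2}\tau^{-\kappa-1/2}\quad(x\in\mathbf R).\tag{2.15}$$
*If $M_\infty=0$, then (2.15) holds for every $\kappa<\bar\kappa=\min(\kappa_0,\,m/2,\,7/4)$.*

**Proof.** The ranges of $\kappa$ are open, so powers of $L$ can be absorbed. The second bound in (2.15) then follows from the first, by (2.4) and the estimate $|z-Z-r|\le Ce^x\mathbf 1_{\{x\le1-L\}}$.

Proposition 2.3 with $j=0$ gives the first bound for $\kappa<3/4$. Thus (2.13) is integrable, and (2.14) identifies the limit of $M$.

Suppose now that $M_\infty=0$ and that $\mathcal Y_m=O(\tau^{-\kappa_1})$ for some $\kappa_1>1/2$. Integrating (2.13) from $\tau$ to $\infty$ and using (2.14), we obtain
$$|\mu|\le CL^{5/2}\tau^{1/2-\kappa_1}+C\tau^{3/4-\kappa_0}.$$
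The right-hand side of (2.8) with $j=1$ is then at most $CL^5\tau^{-1-2(\kappa_1+1/4)}+C\tau^{-1-2\kappa_0}$. Hence $\mathcal Y_m=O(\tau^{-\kappa})$ for all $\kappa<\min(\kappa_1+\frac14,\bar\kappa)$. Finitely many repetitions of this step complete the proof. $\square$

## 3. Global Stability of the Critical Front

We first apply these estimates to perturbations of $h$. From now on,
$$G(\theta)=e^{-\theta^2/4},\qquad \phi_0=\theta G,\qquad \mathcal A=\partial_\theta^2+\tfrac\theta2\partial_\theta+\tfrac32 .$$
We note that $\phi_0''+\frac\theta2\phi_0'+\phi_0=0$ and $\int_0^\infty\theta\phi_0\,d\theta=2\sqrt\pi$.

**Theorem 3.1.** *Assume (H1), (H2), and let $\epsilon>0$, $m>2$ and $0<\gamma<\min(\frac12,\frac m2-1)$. Consider any data such that $\big(u_0-h(\lambda\cdot),\,u_1+2h'(\lambda\cdot)\big)\in X_m$. Then the limit*
$$\beta=\frac1{2\sqrt\pi\,a}\lim_{\tau\to\infty}\int xe^x(v-h)\,dx$$
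*exists and, for all $x\in\mathbf R$ and large $\tau$,*
$$\Big|v(x,\tau)-h(x)+\frac\beta{\tau^{3/2}}h'(x)e^{-x^2/(4\tau)}\Big|\le\frac{C(1+x_+)e^{-x}}{\tau^{3/2+\gamma}}.\tag{3.1}$$
*If moreover $\liminf_{\tau\to\infty}\inf_{x\le0}v>0$, then $v\to h$ uniformly on $\mathbf R$.*

**Proof.** The limit exists by Proposition 2.4 with $Z=H$. Now set $\theta=(x-1)/\sqrt\tau$ and
$$Z=H+\beta p\,\Gamma,\qquad \Gamma=\tau^{-3/2}\Big(1+\frac\nu{\sqrt\tau}\big(\tfrac32\theta-\tfrac14\theta^3\big)\Big)G(\theta).$$
The first condition in (2.2) is clear. By (1.2),
$$\mathcal R=\beta\big(p\,\mathcal D\Gamma-2p'(\Gamma_x+\nu\Gamma_\tau)\big)+O(\tau^{-3}e^{-x}p^2).$$
We have $|\mathcal D\Gamma|+|\Gamma_x|+|\Gamma_\tau|\le C\tau^{-5/2}(1+|x|)$. By (1.3) and the decay of $p,p'$ at $-\infty$, we may therefore replace $(p,p')$ by $(a(x-1),a)\mathbf 1_{\{x>1\}}$, with an error $O(\tau^{-5/2})$ in every norm $\|\cdot\|_{(m)}$. What remains is $a\beta\,\mathcal D((x-1)\Gamma)$ on $x>1$.

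Now $(x-1)\Gamma=\tau^{-1}\phi_0+\tau^{-3/2}\tilde\phi$, where $\tilde\phi=\nu(\frac32\theta^2-\frac14\theta^4)G$, and
$$\mathcal A\tilde\phi=\nu\big(3-3\theta^2+\tfrac14\theta^4\big)G=-2\nu\phi_0'''.$$
Hence the terms of order $\tau^{-2}$ and $\tau^{-5/2}$ cancel, and $\mathcal D((x-1)\Gamma)=O(\tau^{-3}e^{-|\theta|})$. Thus $Z$ is an approximate solution of order $3/2$.

Since $\int xp\Gamma\,dx\to2\sqrt\pi a$, we have $M_\infty=0$ for this $Z$. So (2.15) holds with $\kappa=1+\gamma$. This gives (3.1), because $|\Gamma-\tau^{-3/2}e^{-x^2/(4\tau)}|\le C\tau^{-2}$. The last assertion follows from (3.1) and (2.1). $\square$

**Remarks.**

**1)** Theorem 3.1 requires neither the smallness assumed in [11, Theorem 4.1], nor the positivity and the restriction on $\epsilon$ in [11, Theorem 3.3]. For $m>5/2$, the remainder on $x\ge0$ is also smaller than the $O(t^{-7/4}\log t)$ of [11,12].

**2)** In exchange, we assume (H2), and $m>2$ instead of $m=2$. The bound (3.1) also deteriorates as $x\to-\infty$. Some deterioration is necessary, since our perturbations need not decay there.

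## 4. Asymptotic Expansions for Steep Initial Data

We now assume that the data themselves lie in $X_m$. This includes all data in $X$ which vanish for large $y$.

Let us first explain what to expect. Ahead of the front, $z$ should behave like the solution $\frac{\alpha}{2\sqrt\pi}\,x\tau^{-3/2}e^{-x^2/(4\tau)}$ of the Dirichlet heat equation. A front $h(x-s)$ corresponds to $z\approx ae^s(x-s)$. Matching the slopes gives $e^s\approx\alpha\tau^{-3/2}/(2\sqrt\pi a)$. Our main result justifies this and gives the next term.

**Theorem 4.1.** *Assume (H1), (H2), and let $\epsilon>0$, $m>2$ and $0<\gamma<\min(\frac34,\frac m2-1)$. For every $(u_0,u_1)\in X_m$, the limit*
$$\alpha(u_0,u_1)=\lim_{\tau\to\infty}\int_{\mathbf R}xe^xv(x,\tau)\,dx$$
*exists, and $\alpha$ is continuous on $X_m$.*

*(i) If $\alpha>0$, define*
$$y_*(t)=\frac1\lambda\Big(2t-\frac32\log t+\log\frac{\lambda^3\alpha}{2\sqrt\pi\,a}\Big)-3\sqrt{\frac\pi t},\qquad \zeta=\lambda\big(y-y_*(t)\big).\tag{4.1}$$
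*Then, for all $y\in\mathbf R$ and large $t$,*
$$|u(y,t)-h(\zeta)|\le C\,t^{-\gamma}(1+\zeta_+)^3e^{-\zeta}.\tag{4.2}$$

*(ii) If $\alpha=0$, then $|v(x,\tau)|\le C\tau^{-3/2-\gamma}(1+x_+)e^{-x}$ for all $x\in\mathbf R$ and large $\tau$.*

*(iii) If $\alpha<0$ and $F$ is odd, then (i) applies to $-u$.*

The proof needs an accurate approximate solution. Its construction follows the matching procedure of [7], which was made rigorous for parabolic equations in [4,20].

**Lemma 4.2.** *Let $s_0\in\mathbf R$, $s(\tau)=s_0-\frac32\log\tau-3\sqrt{\pi/\tau}$ and $\zeta=x-s(\tau)$. There exists an approximate solution $Z=e^xU$ of order $7/4$, decaying exponentially in $|x|$ together with its first derivatives, such that*
$$|U-h(\zeta)|\le C\tau^{-1}(1+\zeta_+)^3e^{-\zeta},\qquad \lim_{\tau\to\infty}\int xZ\,dx=2\sqrt\pi\,ae^{s_0}.\tag{4.3}$$

**Proof.** We look for $Z=e^s\Phi(\zeta,\tau)$. Then
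$$e^{-s}\mathcal R=\mathcal M\Phi+e^\zeta g(e^{-\zeta}\Phi),$$
where
$$\mathcal M=\mathcal T-\partial_\zeta^2,\qquad \mathcal T=\eta D^2+D-2\nu\partial_\zeta D,\qquad D=\partial_\tau+s'(1-\partial_\zeta).$$
We write $f_1\simeq f_2$ if $\|f_1-f_2\|_{(m)}=O(\tau^{-5/4})$ for every $m$. Since $e^s=O(\tau^{-3/2})$, our goal is $e^{-s}\mathcal R\simeq0$. Below, $\theta=\zeta/\sqrt\tau$, and $h,H,p,\chi$ are evaluated at $\zeta$.

*Step 1: the leading edge.* With a Dirichlet condition, $\mathcal A$ is self-adjoint in $L^2(\mathbf R_+,e^{\theta^2/4}d\theta)$, with spectrum $\{\frac12,-\frac12,-\frac32,\dots\}$. We can therefore solve
$$\mathcal A\phi_1=\tfrac32\phi_0'+\tfrac32\sqrt\pi\,\phi_0-2\nu\phi_0''',\qquad \phi_1(0)=0,\tag{4.4}$$
with $\phi_1$ and $\phi_1'$ in that space. By the equation, $\phi_1$ is smooth, and it is $O(e^{-2\theta})$ together with all its derivatives.

The formal $L^2(d\theta)$ adjoint of $\mathcal A$ annihilates $1-\theta^2/2$. The integrals of this polynomial over $\mathbf R_+$ against $\phi_0'$, $\phi_0$ and $\phi_0'''$ are $2\sqrt\pi$, $-2$ and $0$. Testing (4.4) against it gives
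$$-\phi_1'(0)=3\sqrt\pi-3\sqrt\pi=0.$$
This cancellation is what fixes the coefficient of $\tau^{-1/2}$ in $s$.

For $\zeta\ge0$, let $\Psi=a(\sqrt\tau\,\phi_0(\theta)+\phi_1(\theta))$. Since $s'=-\frac32\tau^{-1}+\frac32\sqrt\pi\,\tau^{-3/2}$, we find
$$\frac{D\Psi}a=\frac{\phi_0''}{\sqrt\tau}+\frac1\tau\Big(-\tfrac\theta2\phi_1'-\tfrac32\phi_1+\tfrac32\phi_0'+\tfrac32\sqrt\pi\phi_0\Big)+O(\tau^{-3/2}e^{-\theta}).\tag{4.5}$$
Up to errors of the same size, $\partial_\zeta D\Psi=a\tau^{-1}\phi_0'''$ and $D^2\Psi=0$. Thus (4.4) gives $\mathcal M\Psi=O(\tau^{-3/2}e^{-\theta})$, and so $\chi\mathcal M\Psi\simeq0$.

*Step 2: matching.* Let $W=\Psi-a\zeta$. Since $\phi_1(0)=\phi_1'(0)=0$, Taylor's formula gives $|W|\le C\tau^{-1}(1+\zeta)^3$ and
$$W=\tau^{-1}W_0+O\big(\tau^{-3/2}(1+\zeta)^4\big),\qquad W_0=a\big(\tfrac12\phi_1''(0)\zeta^2-\tfrac14\zeta^3\big).$$
On $[0,1]$ we also have $W_\zeta=\tau^{-1}W_0'+O(\tau^{-3/2})$ and $W_\tau=O(\tau^{-2})$. Using $DH=s'p$ and (1.3), we obtain
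$$\mathcal M(H+\chi W)+H''=\chi\mathcal M\Psi+\big(\mathcal TH-\chi\mathcal T(a\zeta)\big)+[\mathcal M,\chi]W\simeq\tau^{-1}k_1,\tag{4.6}$$
where
$$k_1=-\tfrac32\big(p-2\nu p'-a\chi\cdot(\zeta-1-2\nu)\big)-\chi''W_0-2\chi'W_0'.$$

*Step 3: the corrector.* The function $k=k_1+g'(h)\chi W_0$ is continuous, and $|k|\le C\min(e^\zeta,e^{-\zeta/2})$. By (1.2), the function
$$q(\zeta)=-p(\zeta)\int_\zeta^\infty\frac1{p(\sigma)^2}\Big(\int_{-\infty}^\sigma pk\Big)d\sigma$$
solves $q''-g'(h)q=k$. Since $\lambda_->1$, the functions $q,q',q''$ are $O(e^\zeta)$ at $-\infty$. At $+\infty$, $q$ is bounded, so $q''$ and then $q'$ are $O(e^{-\zeta/2})$. We define
$$\Phi=H+\Theta,\qquad \Theta=\chi W+\tau^{-1}q(\zeta)G(\theta).$$
The bounds on $q$ give
$$\mathcal M(\tau^{-1}qG)\simeq-\tau^{-1}q''.\tag{4.7}$$
Since $g'(h)=O(\zeta e^{-\zeta})$ at $+\infty$, we also have
$$e^\zeta g(e^{-\zeta}\Phi)-H''=g'(h)\Theta+O(e^{-\zeta}\Theta^2)\simeq\tau^{-1}g'(h)(\chi W_0+q).\tag{4.8}$$
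Adding (4.6), (4.7) and (4.8), we conclude that $e^{-s}\mathcal R\simeq0$.

*Step 4: the remaining properties.* Write $\Phi=\chi\Psi+(H-a\zeta\chi)+\tau^{-1}qG$. From (4.5) and $\phi_0''(0)=0$, we get
$$|\Phi|+|\Phi_\zeta|+\tau|D\Phi|\le C\min(e^\zeta,1+|\zeta|).$$
Now $U=e^{-\zeta}\Phi$, its $\tau$-derivative at fixed $x$ is $e^{-\zeta}D\Phi$, and $s$ is bounded above. The first condition in (2.2) follows. The same decomposition gives the decay in $x$, as well as
$$\int xZ\,dx=e^s\big(2\sqrt\pi a\,\tau^{3/2}+O(\tau\log\tau)\big).$$
Finally $|\Theta|\le C\tau^{-1}(1+\zeta_+)^3$, which completes the proof of (4.3). $\square$

**Proof of Theorem 4.1.** Proposition 2.4 with $Z=0$ shows that $\alpha=M_\infty$ exists. By Proposition 2.3 and (2.13), the convergence $M(\tau)\to\alpha$ is uniform on bounded subsets of $X_m$. Each $M(\tau)$ depends continuously on the data, so $\alpha$ is continuous.

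If $\alpha=0$, then (2.15) holds with $Z=0$ and $\kappa=1+\gamma$, which gives (ii).

If $\alpha>0$, take $Z$ from Lemma 4.2 with $e^{s_0}=\alpha/(2\sqrt\pi a)$. The two definitions of $\zeta$ then agree, and $M_\infty=0$ for this $Z$. Proposition 2.4 with $\kappa=1+\gamma$ gives
$$|v-U|\le Ce^{-s}e^{-\zeta}(1+x_+)^{1/2}\tau^{-3/2-\gamma}\le C\tau^{-\gamma}(1+\zeta_+)^{1/2}e^{-\zeta}.$$
Together with (4.3), this proves (4.2). Assertion (iii) follows by symmetry. $\square$

**Remarks.**

**1)** In case (i), the rightmost point where $u(\cdot,t)$ equals a given $\ell\in(0,1)$ is
$$y_*(t)+h^{-1}(\ell)/\lambda+O(t^{-\gamma}).$$
If $m>3$ we may take $\gamma>1/2$, so that the term $-3\sqrt{\pi/t}$ dominates the error. In the original variables, this term does not depend on $\epsilon$.

**2)** In case (ii), the solution tends to zero uniformly on $\{x\ge-\frac32\log\tau-\ell\}$ for every $\ell$. Thus $\alpha>0$ is necessary and sufficient for convergence to $h$ with Bramson's delay.

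## 5. Further Results on the Sign of $\alpha$

Theorem 4.1 leaves open which case occurs for given data. We first address this question for arbitrary $\epsilon$, and then in a range where positivity is preserved.

### 5.1. Small Data and Generic Data

**Theorem 5.1.** *Assume (H1), (H2), and let $\epsilon>0$.*

*(i) If $(u_0,u_1)\in H^1\times L^2$ has compact support, then as $\sigma\to0^+$,*
$$\frac{\alpha(\sigma u_0,\sigma u_1)}{\sigma\log(1/\sigma)}\ \longrightarrow\ \bar u=\frac1\lambda\int e^{\lambda y}\big((1+2\epsilon)u_0+\epsilon u_1\big)\,dy.$$
*In particular, if $\bar u>0$, then (4.2) holds for all sufficiently small $\sigma>0$ and all $\gamma<3/4$.*

*(ii) If $2<m\le5/2$, the set $\{\alpha\ne0\}$ is open and dense in $X_m$.*

For $\epsilon=0$ and non-negative data, the asymptotics in (i) is known, with further terms [18]. Both assertions follow from the next lemma, which measures the effect of a bump placed far ahead.

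**Lemma 5.2.** *Let $z^0$ be a solution of (1.4) with $\alpha=0$, whose data lie in $X$ and vanish for large $x$. Let $(b_0,b_1)$ be supported in $[R,2R]$, with*
$$n:=\|b_0\|_{H^1}+\|b_1\|_{L^2}+\|b_0\|_{L^1}+\|b_1\|_{L^1}=O(1/R).$$
*As $R\to\infty$, the solution $z$ with data $(z^0,z^0_\tau)|_{\tau=0}+(b_0,b_1)$ satisfies*
$$\alpha=M_b+O\big(nR^{9/10}+R^{-9/8}\big),\qquad M_b=\int x(b_0+\eta b_1-2\nu b_0')\,dx.$$

**Proof.** We take $Z=0$ throughout. The data are bounded in $X$, so the constants in Proposition 2.3 do not depend on $R$.

*Step 1: late times.* Apply Proposition 2.3 with $j=0$, $m=5/4$ and $\kappa=3/5$. If $T\ge T_0$ and $\mathcal Y_{5/4}(T)\le1$, then
$$J(\tau)\le C(T/\tau)^{6/5}\big(\mathcal Y_{5/4}(T)^2+T^{-18}\big),\qquad\tau\ge T.$$
Integrating (2.13), we deduce
$$|\alpha-M(T)|\le CT^{1/2}(\log T)^4\big(\mathcal Y_{5/4}(T)+T^{-8}\big).\tag{5.1}$$

*Step 2: the linear flow.* Let $b$ solve $\mathcal Db=0$ with data $(b_0,b_1)$. The moment $M_b$ is conserved. With $k$ the Fourier variable, set
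$$\hat E=\tfrac\eta2|\hat b_\tau|^2+\tfrac12k^2|\hat b|^2,\qquad \hat J=\tfrac12|\hat b|^2+\eta\,\mathrm{Re}\big(\overline{\hat b}\,\hat b_\tau\big)+C_1\hat E.$$
Then $\hat E'=-|\hat b_\tau|^2$. For large $C_1$, $\hat J$ is equivalent to $(1+k^2)|\hat b|^2+|\hat b_\tau|^2$, and
$$\hat J'\le-\hat E\le-c\min(1,k^2)\hat J.$$
In particular, the linear flow is bounded on $H^1\times L^2$, and $\tau\hat E(\tau)\le2\hat J(\tau/2)$. Integrating in $k$, we obtain
$$\|b\|_{L^2}+\sqrt\tau\,(\|b_x\|_{L^2}+\|b_\tau\|_{L^2})\le Cn\tau^{-1/4},\qquad\tau\ge1.\tag{5.2}$$

*Step 3: early times.* Let $z^1$ solve (1.4) with data $(b_0,b_1)$, and let $T=c_0R$ with $c_0$ small. By finite propagation speed, for $\tau\le T$ the supports of $z^0$ and $z^1$ lie in $\{x<R/2\}$ and $[R/2,3R]$ respectively. Hence $z=z^0+z^1$ on $[0,T]$.

The non-linear term in the equation for $z^1$ is bounded by $Ce^{-R/2}|z^1|^2$. Duhamel's formula and a continuity argument then give $z^1-b=O(ne^{-R/3})$ in $H^1\times L^2$ on $[0,T]$.

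For $z^0$, Proposition 2.4 with $m=4$ gives $\mathcal Y_4(T)=O(R^{-5/3})$. By (5.1), its moment is $M(T)=O(R^{-9/8})$. On the support of $z^1$, the weight in $\|\cdot\|_{(5/4)}$ at time $T$ is $O(R^{5/8})$. Using (5.2), we conclude that $z$ satisfies
$$\mathcal Y_{5/4}(T)\le C(nR^{3/8}+R^{-5/3}),\qquad M(T)=M_b+O(n+R^{-9/8}).$$
The lemma now follows from (5.1). $\square$

**Proof of Theorem 5.1.** (i) Translating $v$ to the right by $\ell$ multiplies $\alpha$ by $e^\ell$, because $\int|z|\,dx\to0$ by (2.15). Let $(z_0,z_1)$ be the data for (1.4) corresponding to $(u_0,u_1)$. Then
$$\eta z_1=\epsilon\lambda^{-2}e^xu_1+\nu(z_0'-z_0),\qquad\text{so that}\qquad\int(z_0+\eta z_1)\,dx=\bar u.$$
Define $\ell$ by $\sigma=e^{-\ell}/\ell$. After translation by $\ell$, the data $\sigma(u_0,u_1)$ become $(b_0,b_1)=\ell^{-1}(z_0,z_1)(\cdot-\ell)$. Lemma 5.2 with $z^0=0$ and $R=2\ell/3$ gives $e^\ell\alpha(\sigma u_0,\sigma u_1)\to\bar u$. Since $e^{-\ell}=\sigma\ell\sim\sigma\log(1/\sigma)$, this proves (i).

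(ii) The set is open because $\alpha$ is continuous. Data vanishing for large $x$ are dense in $X_m$, so it suffices to approximate such data when $\alpha=0$. Choose $\varphi\in C_c^\infty(1,2)$ with $\int\xi\varphi(\xi)\,d\xi=1$, and set
$$b_0=R^{-49/16}\varphi(x/R),\qquad b_1=0.$$
The $X_m$ norm of this perturbation is $O(R^{m-41/16})$, which tends to zero. Moreover $n=O(R^{-33/16})$ and $M_b\sim R^{-17/16}$. Lemma 5.2 gives $\alpha\sim R^{-17/16}>0$. $\square$

### 5.2. Non-negative Data

We finally set $\Pi(u)=u+4\epsilon F(u)$ and assume that, for some $K\ge1$,
$$0<\Pi(u)\le K\qquad\text{for }0<u\le K.\tag{H3}$$
The hyperbolic Maximum Principle orders solutions with values in $[0,1]$ when $\Pi'\ge0$ on that interval [11]. That condition implies (H3), but it is more restrictive. For $F(u)=u-u^2$ it means $\epsilon\le1/4$, whereas (H3) holds for all $\epsilon<3/4$, with $K=\lambda^4/(16\epsilon)$.

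**Theorem 5.3.** *Assume (H1)–(H3), and let $m>2$. Let $(u_0,u_1)\in X_m$ be non-zero, with*
$$0\le u_0\le K,\qquad 0\le u_0+2\epsilon u_1\le K.$$
*Then $0\le u\le K$ and $\alpha>0$, so that (4.2) holds. If in addition $\liminf_{y\to-\infty}u_0>0$, then*
$$\lim_{t\to\infty}\ \sup_{y\in\mathbf R}\big|u(y,t)-h\big(\lambda(y-y_*(t))\big)\big|=0.$$

**Proof.** *Step 1: invariance.* Eq. (1.1) reads $(1+2\epsilon\partial_t)^2u-4\epsilon u_{yy}=\Pi(u)$. By d'Alembert's formula, $u=u^f+\tilde u$, where
$$u^f=\tfrac12e^{-t/(2\epsilon)}\big(u_0(y+t/\sqrt\epsilon)+u_0(y-t/\sqrt\epsilon)\big),$$
$$\tilde u=\frac{e^{-t/(2\epsilon)}}{4\sqrt\epsilon}\int_{y-t/\sqrt\epsilon}^{y+t/\sqrt\epsilon}(u_0+2\epsilon u_1)+\int_0^t\!\!\int\mathcal K(y',t')\,\Pi\big(u(y-y',t-t')\big)\,dy'dt'.\tag{5.3}$$
The kernel $\mathcal K=\frac18\epsilon^{-3/2}e^{-t/(2\epsilon)}\mathbf 1_{\{|y|\le t/\sqrt\epsilon\}}$ has total mass one on $t>0$. These formulas express $u(y,t)$ as an average of values of $u_0$, $u_0+2\epsilon u_1$ and $\Pi(u)$. Picard iteration thus gives $0\le u\le K$.

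It follows that $0\le\tilde u\le u$ and that $e^{t/(2\epsilon)}\tilde u$ is non-decreasing in $t$. Furthermore, $\tilde u>0$ inside the forward light cone of any point where $u>0$. Since $2/\lambda<1/\sqrt\epsilon$, such a cone contains the line $x=0$ for large times.

*Step 2: positivity of $\alpha$.* Let $\tilde z=e^x\tilde u$. Since $u^f$ solves the homogeneous equation,
$$(1+2\epsilon\partial_t)^2\tilde u-4\epsilon\tilde u_{yy}=\Pi(u)\ge\frac{\Pi(u)}u\,\tilde u.$$
Equivalently, $\mathcal D\tilde z\ge-(g(u)/u)\,\tilde z$. By (2.15) with $Z=0$ and $\kappa=5/8$, we have $g(u)/u\le C\tau^{-9/8}$ on $x\ge0$. Define
$$m_1=\int_0^\infty x\tilde z\,dx,\qquad \tilde M=\int_0^\infty x(\tilde z+\eta\tilde z_\tau-2\nu\tilde z_x)\,dx=m_1+\eta m_1'+2\nu\int_0^\infty\tilde z\,dx.$$
By Step 1,
$$\tfrac12\tilde z+\eta\tilde z_\tau-\nu\tilde z_x=\frac{e^x}{2\lambda^2}(\tilde u+2\epsilon\tilde u_t)\ge0,$$
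so $\tilde M\ge m_1/2>0$ for large $\tau$. Consequently
$$\tilde M'=\tilde z(0,\tau)+\int_0^\infty x\,\mathcal D\tilde z\,dx\ge-C\tau^{-9/8}\tilde M,$$
and $\tilde M\ge c>0$ for large $\tau$. On the other hand, (2.15) and $0\le\tilde z\le z\le Ce^x$ give $0\le m_1\le\alpha+o(1)$ and $\int_0^\infty\tilde z\,dx\to0$. Averaging $\tilde M$ over $[T,2T]$ and letting $T\to\infty$, we obtain $\alpha\ge c$.

*Step 3: uniform convergence.* By (4.2) and (2.1), it suffices to bound $u$ from below on $\{y\le y_*(t)\}$ for large $t$. Choose $\ell$ such that the mass $\mathcal K_\ell$ of $\mathcal K$ on $\{t\le\ell\}$ exceeds $\lambda^{-2}$. Since $\Pi'(0)=\lambda^2$, hypothesis (H3) implies that $\mathcal K_\ell\min_{[d,K]}\Pi>d$ for all small $d>0$.

Choose $t_1$ so large that the following hold for $t\ge t_1$:

- $0\le y_*'\le1/\sqrt\epsilon$;
- $u$ has a positive lower bound on $|y-y_*(t)|\le2\ell/\sqrt\epsilon$, by (4.2);
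- $u>0$ on $y\le y_*(t)$, by Step 1.

Using $u\ge u^f$ near $-\infty$, we see that the continuous function $\iota(t)=\inf_{y\le y_*(t)}u(y,t)$ has a positive lower bound on $[t_1,t_1+\ell]$. Take a small $d$ below both lower bounds. If $\iota$ reached $d$ at a first time $t_2>t_1+\ell$, then (5.3) would give
$$\iota(t_2)\ge\mathcal K_\ell\min_{[d,K]}\Pi>d,$$
a contradiction. Hence $\iota(t)>d$ for all $t\geq t_1$. $\square$

**Remark.** For large $\epsilon$, we do not determine the sign of $\alpha$ for a prescribed large datum. We also do not know whether $\{\alpha\ne0\}$ is dense in $X_m$ for large $m$.
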